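\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}

\title{A fixed-point proof of the existence of translated tori\\
in characteristic varieties of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Suciu's theorem that the characteristic
variety $V_1$ of a complex hyperplane arrangement can have a
positive-dimensional irreducible component which misses the trivial
character. We let the group of the deleted ${\rm B}_3$ arrangement act
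on $\C$ by affine maps, and follow the fixed points of four meridians.
A fifth meridian is forced to interchange two of these points. Its
ratio is therefore $-1$, and this accounts for the translation.
\end{abstract}

\section{Introduction}

Let $\A$ be an arrangement of $n$ complex hyperplanes, with complement
$X$. A rank one local system on $X$ is specified by its monodromies
$\bt=(t_1,\dots,t_n)$ about the hyperplanes. Those with non-zero first
cohomology make up the characteristic variety
\[
V_1(\A)=\{\bt\in(\C^*)^n \mid H^1(X,\C_{\bt})\ne 0\}.
\]
The components of $V_1(\A)$ through the origin $\one=(1,\dots,1)$
depend only on the intersection lattice, see \cite{CScv}. Answering a
question of Libgober and Yuzvinsky, Suciu \cite{Su} showed that there
can be other components of positive dimension. His example is the
deleted ${\rm B}_3$ arrangement $\DD$ in $\C^3$, whose defining forms
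we list in the order
\[
x,\quad y,\quad x-z,\quad y-z,\quad x-y-z,\quad x-y,\quad x-y+z,\quad z.
\]
The purpose of this note is to give a short proof of his result.

\begin{mthm}[Suciu \cite{Su}]
\label{thm:main}
The variety $V_1$ of a complex hyperplane arrangement can have a
positive-dimensional irreducible component that does not contain
$\one$. Specifically, the translated torus
\[
C=\{(t,-t^{-1},-t^{-1},t,t^2,-1,t^{-2},-1)\mid t\in\C^*\}
\]
is an irreducible component of $V_1(\DD)$.
\end{mthm}

There are two things to prove: that $C$ lies in $V_1(\DD)$, and that no
larger component contains it. In \cite{Su}, both come from a machine
computation of the primary decomposition of the ideal of $6\times 6$
minors of a $12\times 7$ Alexander matrix. Cohen \cite{Co} derived the
inclusion from a deletion-restriction sequence and a known component
for the ${\rm B}_3$ arrangement. He then used the tangent cone theorem
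and the description of resonance varieties to show that no component
through $\one$ contains $C$. Dimca \cite{Di}, and Denham and Suciu
\cite{DS}, obtained $C$ from a pencil of quartics with a double fiber,
relying on the structure theory initiated by Arapura \cite{Ar}.
Yoshinaga \cite{Yo} computed all of $V_1(\DD)$ by hand, using his
twisted minimal complex, the method of resonant bands, and a case
analysis of minors. Each of these papers proves considerably more than
Theorem~\ref{thm:main}.

The only result we quote is Randell's presentation for the group of a
real line arrangement. Everything else follows from the remark that
commuting dilations of $\C$ have the same center. No minors, resonance
varieties, or structure theorems for $V_1$ are needed.

Several of the ingredients are borrowed. The use of affine actions to
detect twisted cohomology goes back to the work of Burde \cite{Bu} and
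de~Rham \cite{dR} on knots. The group $\Z*\Z_2$, from which we get the
inclusion $C\subset V_1(\DD)$, is the orbifold group of the pencil in
\cite{Di}, \cite{DS}. Propagating information through double points is
a familiar device in vanishing theorems, see \cite{Ba}, \cite{SS}. Our
contribution is the fixed-point argument of \S\ref{subsec:rigid}, which
shows that $C$ is a whole component. Its closest predecessor is the
calculation in \cite[\S4.2]{Yo}.

\section{Affine actions and arrangement groups}
\label{sec:prelim}

We first restate the definition of $V_1$ in terms of fixed points, and
recall how to read off the fundamental group from a real picture.

\subsection{Characteristic varieties}
\label{subsec:cv}

The \emph{ratio} of an affine map $\zeta\mapsto\lambda\zeta+\mu$ of
$\C$ is the number $\lambda\in\C^*$. If a group $G$ acts on $\C$ by
affine maps, the ratios form a character $G\to\C^*$. For $G=\pi_1(X)$
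we have $H^1(X,\C_{\bt})=H^1(G,\C_{\bt})$, so the following standard
lemma describes $V_1(\A)$.

\begin{lemma}
\label{lem:affine}
Let $\bt$ be a character of a group $G$. Then $H^1(G,\C_{\bt})\ne0$ if
and only if $G$ has an affine action on $\C$ with character $\bt$ and
with no global fixed point.
\end{lemma}

\begin{proof}
The formula $g(\zeta)=\bt(g)\zeta+\mu(g)$ defines an action exactly
when $\mu(gg')=\mu(g)+\bt(g)\mu(g')$, that is, when $\mu$ is a cocycle.
The action fixes $\zeta_0$ exactly when $\mu$ is the coboundary
$g\mapsto(1-\bt(g))\zeta_0$.
\end{proof}

An affine map $f$ of ratio different from $1$ has a unique fixed point,
called its \emph{center}. We will use three evident facts.
\begin{itemize}
\item[(i)] If $f$ has center $\zeta$, then $gfg^{-1}$ has center
$g(\zeta)$.
\item[(ii)] In particular, an affine map commuting with $f$ fixes the
center of $f$.
\item[(iii)] An affine map fixing two distinct points is the identity.
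An affine map interchanging them has ratio $-1$.
\end{itemize}

\subsection{Fundamental groups of real arrangements}
\label{subsec:pi1}

Write $[u_1,\dots,u_m]$ for the relations which say that the product
$u_1\cdots u_m$ commutes with each $u_i$. Thus $[u,v]$ means $uv=vu$,
and $[u,v,w]$ means $uvw=vwu=wuv$.

Consider an arrangement of affine lines in $\R^2$ with only double and
triple points. Choose a linear function $\ell$ which is non-constant on
each line and takes distinct values at the vertices, and orient all its
level lines in the same direction. For $\ell\ll0$, label each line of
the arrangement by a generator. Now let $\ell$ increase. At each vertex,
list the incoming labels in their order along the level line, and
proceed as follows.
\begin{itemize}
\item At a double point with labels $u,v$, impose $[u,v]$. Both lines
keep their labels.
\item At a triple point with labels $u,v,w$, impose $[u,v,w]$. The two
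outer lines keep their labels, and the middle one continues with the
label $uvu^{-1}$. By the relations just imposed, this also equals
$w^{-1}vw$.
\end{itemize}

\begin{mthm}[Randell \cite{Ra}; see also {\cite[\S5.3]{OT}}, \cite{CSbm}]
\label{thm:randell}
These generators and relations present the fundamental group of the
complement of the complexified arrangement. Each label is a meridian of
the line that carries it.
\end{mthm}

\section{Warm-up examples}
\label{sec:warmup}

The two halves of the proof are modelled on the next two examples.

\begin{example}
\label{ex:free}
For $t\in\C^*$, let the group $\Z*\Z_2=\langle a,s\mid s^2\rangle$ act
on $\C$ by
\[
a(\zeta)=t\zeta+1,\qquad s(\zeta)=-\zeta.
\]
The only fixed point of $s$ is $0$, and $a$ moves it. By
Lemma~\ref{lem:affine}, the first cohomology is non-zero at every
character $(t,-1)$.
\end{example}

\begin{example}
\label{ex:triple}
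Three concurrent lines have group $\langle u,v,w\mid[u,v,w]\rangle$.
Suppose it acts without a global fixed point, with ratios
$t_1,t_2,t_3\ne1$. Then two of the three centers are distinct. The
element $uvw$ fixes both by (ii), and so acts trivially by (iii). Hence
$t_1t_2t_3=1$, which is the equation of a local component.
\end{example}

\section{The translated torus}
\label{sec:proof}

We now prove Theorem~\ref{thm:main}.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1.15cm}
\begin{picture}(5.6,5.4)(-2.3,-2.2)
\put(0,-1.7){\line(0,1){4.4}}
\put(1,-1.7){\line(0,1){4.4}}
\put(-1.7,0){\line(1,0){4.4}}
\put(-1.7,1){\line(1,0){4.4}}
\put(-0.7,-1.7){\line(1,1){3.4}}
\put(-1.2,-1.2){\line(1,1){3.4}}
\put(-1.7,-0.7){\line(1,1){3.4}}
\multiput(0,0)(1,0){2}{\circle*{0.11}}
\multiput(0,1)(1,0){2}{\circle*{0.11}}
\put(0,-1.95){\makebox(0,0){$a$}}
\put(1,-1.95){\makebox(0,0){$c$}}
\put(-1.95,0){\makebox(0,0){$b$}}
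\put(-1.95,1){\makebox(0,0){$d$}}
\put(-0.87,-1.92){\makebox(0,0){$p$}}
\put(-1.92,-0.87){\makebox(0,0){$q$}}
\put(2.92,1.9){\makebox(0,0){$p'$}}
\put(1.92,2.9){\makebox(0,0){$q'$}}
\put(0.36,0.66){\makebox(0,0){$h$}}
\end{picture}
\caption{The decone $\DD^*$ and its meridians. The triple points are
the corners of the unit square.}
\label{fig:decone}
\end{figure}

\subsection{The group}
\label{subsec:group}

Setting $z=1$ gives the decone $\DD^*$, shown in
Figure~\ref{fig:decone}. We apply Theorem~\ref{thm:randell} with
$\ell=x+2y$, and with the level lines oriented by increasing $y$. At
each vertex, the incoming lines then appear in the order vertical,
diagonal, horizontal. So only the diagonal lines change their labels.

Label the lines $x=0$, $y=0$, $x=1$, $y=1$ by $a,b,c,d$. Let $p$ and
$q$ be the initial labels of $x-y=1$ and $x-y=-1$, and let $p'$ and
$q'$ be their final labels. For the line $x=y$, take as generator the
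label $h$ of the segment from $(0,0)$ to $(1,1)$. The initial label of
this line is then $a^{-1}ha$, and the relation $[a,a^{-1}ha,b]$ at
$(0,0)$ is equivalent to $[h,a,b]$. Thus the group $G^*$ of $\DD^*$ has
generators $a,b,c,d,p,h,q$, and the following relations, listed by
vertex:
\[
\begin{array}{c|cccc}
\text{triple point}&(0,0)&(1,0)&(0,1)&(1,1)\\
\text{relation}&{[h,a,b]}&{[c,p,b]}&{[a,q,d]}&{[c,h,d]}\\
\hline
\text{double point}&(0,-1)&(-1,0)&(2,1)&(1,2)\\
\text{relation}&{[a,p]}&{[q,b]}&{[p',d]}&{[c,q']}
\end{array}
\]
Here
\begin{equation}
\label{eq:primes}
p':=cpc^{-1}=b^{-1}pb,\qquad q':=aqa^{-1}=d^{-1}qd.
\end{equation}

The map $((x,y),\lambda)\mapsto(\lambda x,\lambda y,\lambda)$
identifies $X(\DD^*)\times\C^*$ with $X(\DD)$. Hence the group of $\DD$
is $G=G^*\times\langle e\rangle$, where the loop $e$ winds once around
each of the eight planes. A character $\bt$ takes the values
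$t_1,\dots,t_7$ on $a,b,c,d,p,h,q$, and the value $t_1\cdots t_8$
on~$e$. When $G$ acts on $\C$, we use the same letter for an element
and for the map it induces.

\subsection{An action for each point of $C$}
\label{subsec:exist}

Given $t\in\C^*$, take $a$ and $s$ as in Example~\ref{ex:free}, and put
\[
b=a^{-1}s,\quad c=sa^{-1},\quad d=sas,\quad p=a^2,\quad h=s,\quad
q=b^2,\quad e=1.
\]
Since $s^2=1$, each of the products $hab$, $cpb$, $aqd$, $chd$ cancels
to $1$. So the relations at the triple points hold. Those at the double
points hold because
\[
p=a^2,\qquad q=b^2,\qquad p'=sa^2s=d^2,\qquad q'=(sa^{-1})^2=c^2.
\]
We obtain an action of $G$ without a global fixed point, whose
character is the point of $C$ with parameter $t$. By
Lemma~\ref{lem:affine}, $C\subset V_1(\DD)$.

\subsection{Four centers}
\label{subsec:rigid}

Let $U\subset(\C^*)^8$ be the Zariski open set where no coordinate
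equals $1$. We claim that
\begin{equation}
\label{eq:claim}
V_1(\DD)\cap U\subset C.
\end{equation}

Let $\bt\in V_1(\DD)\cap U$, and choose an action of $G$ with character
$\bt$ and no global fixed point. Let $\alpha,\beta,\gamma,\delta$ be
the centers of $a,b,c,d$. By (ii) and the relations at the double
points, these are also the centers of $p,q,q',p'$, respectively.
Applying (i) to \eqref{eq:primes} gives
\begin{equation}
\label{eq:moves}
c(\alpha)=\delta,\qquad b(\delta)=\alpha,\qquad
a(\beta)=\gamma,\qquad d(\gamma)=\beta.
\end{equation}

If $\alpha=\beta$, then $\gamma=a(\alpha)=\alpha$ and
$\delta=b^{-1}(\beta)=\beta$. If $\gamma=\delta$, then
$\alpha=c^{-1}(\gamma)=\gamma$ and $\beta=d(\delta)=\delta$. In either
case $a,b,c,d,p,q$ all fix $\alpha$. So do $hab$ and $e$, which commute
with $a$. These elements generate $G$, contrary to the choice of the
action. Therefore $\alpha\ne\beta$ and $\gamma\ne\delta$.

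By (ii), each of $hab$, $cpb$, $aqd$, $e$ fixes both $\alpha$ and
$\beta$, while $chd$ fixes both $\gamma$ and $\delta$. Hence, as maps
of $\C$,
\begin{equation}
\label{eq:trivial}
hab=cpb=aqd=chd=e=1.
\end{equation}
In particular, $h^{-1}=ab=dc$. Call this map $s$. By \eqref{eq:moves},
\[
s(\beta)=ab(\beta)=\gamma,\qquad s(\gamma)=dc(\gamma)=\beta.
\]
Moreover $\gamma=a(\beta)\ne\beta$, since $a$ fixes only $\alpha$. Thus
$s$ interchanges two distinct points, and so $t_6=-1$.

It remains to find the other coordinates. Again by \eqref{eq:moves},
we have $s(\alpha)=dc(\alpha)=\delta$. The ratios of $d$ and $a$ are
therefore equal:
\[
t_4=\frac{\beta-\delta}{\gamma-\delta}
=\frac{s(\gamma)-s(\alpha)}{s(\beta)-s(\alpha)}
=\frac{\gamma-\alpha}{\beta-\alpha}=t_1.
\]
Denote this number by $t$. Taking ratios in \eqref{eq:trivial}, we get
$t_2=t_3=-t^{-1}$, then $t_5=t^2$ and $t_7=t^{-2}$, and finally
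$t_8=-1$. This proves \eqref{eq:claim}.

\subsection{End of the proof}

The set $C$ is a closed irreducible curve in $(\C^*)^8$. By
\S\ref{subsec:exist}, it lies in some irreducible component $W$ of
$V_1(\DD)$. The open subset $W\cap U$ of $W$ contains the points of $C$
with $t\ne\pm1$, so it is dense in $W$. By \eqref{eq:claim}, it is
contained in $C$. Hence $W=C$. Since $t_6=-1$ on $C$, this component
does not contain $\one$. \qed

\section{Concluding remarks}
\label{sec:conclude}

The same proof produces infinitely many examples. For any arrangement
$\B$, the group of the product arrangement $\DD\times\B$ is
$G\times\pi_1(X(\B))$. Elements of the second factor commute with $a$
and $b$, so they can be treated exactly as $e$ was, with $U$ now
restricting only the first eight coordinates. It follows that
$C\times\{\one\}$ is a component of $V_1(\DD\times\B)$.

Translated tori of other kinds are known. Cohen \cite{Co} realized
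every order of translation with deleted monomial arrangements, and Liu
and Xie \cite{LX} found a translated torus for the double star
arrangement. There are also isolated points in $V_1$, see \cite{Su}.

\begin{question}
Can these components also be recognized from the way the meridians move
a small set of centers?
\end{question}

\end{document}
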